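\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\Sk}{\Sigma_{\mathfrak{k}}}
\newcommand{\Sp}{\Sigma_{\mathfrak{p}}}
\newcommand{\Z}{\mathcal{Z}}

\title{Gerstenhaber's theorem for symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerstenhaber found the largest dimension of a linear space of nilpotent matrices and proved that, up to similarity, only the strictly triangular matrices attain it. The same rigidity is known for semisimple Lie algebras and for symmetric matrices. These are instances of one problem about isotropy representations of symmetric spaces, which we solve for every complex symmetric pair. Rigidity fails for most pairs. We show that every nilpotent subspace of the largest dimension is induced, through a parabolic subalgebra, from maximal isotropic subspaces for pairs of rank one and from one sporadic space in type $G_2$.
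\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the linear spaces of nilpotent elements of maximal dimension in the isotropy representation of an arbitrary complex symmetric space (Theorem \ref{main}). The subject goes back to Gerstenhaber \cite{Ger}, who showed that a space of nilpotent $n\times n$ matrices has dimension at most $\binom n2$, with equality only for conjugates of the strictly upper triangular matrices. We begin with what is known beyond this.

Let $\g$ be a complex semisimple Lie algebra with an involution $\theta$, and let $\g=\kk\oplus\p$ be the decomposition into eigenspaces for $1$ and $-1$. Let $K$ be the connected subgroup of the adjoint group with Lie algebra $\kk$. A subspace $V\subseteq\p$ is \emph{nilpotent} if all its elements are. A cocharacter $\lambda$ of $K$ defines gradings $\g=\bigoplus\g_j(\lambda)$ and $\p=\bigoplus\p_j(\lambda)$. The subspaces of $\p_{>0}(\lambda)$ are nilpotent, and we call them \emph{trivial}. The problem is to find the nilpotent subspaces of the largest dimension, and in particular to decide whether they are trivial. It belongs to the programme, described by Draisma \cite{Dra}, of finding conditions that force a subspace of a null cone to be trivial.

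Meshulam and Radwan \cite{MR} found the largest dimension for the adjoint representation, which is the case where $\theta$ exchanges two isomorphic ideals, and for symmetric matrices, which is the pair $(\mathfrak{sl}_n,\mathfrak{so}_n)$. That the spaces of this dimension are trivial was proved by Draisma, Kraft and Kuttler \cite{DKK} in the first case and by Kokol Bukov\v sek and Omladi\v c \cite{KBO} in the second. De Seguins Pazzis \cite{dSP1,dSP2} extended these results for the classical types to other fields, and also treated $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$. Panyushev and Yakimova \cite{PY} bounded the dimension of a subspace in the closure of a single nilpotent orbit. As far as we know, the equality case has remained open for the other pairs of rank at least two.

The answer cannot always be the expected one. If the pair has rank one, its nilpotent elements are exactly the isotropic vectors of the Killing form on $\p$, so every isotropic subspace is nilpotent. For example, for $(\mathfrak{sl}_3,\mathfrak{gl}_2)$ the matrices
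\begin{equation}\label{example}
\begin{pmatrix}0&0&a\\0&0&b\\b&-a&0\end{pmatrix},\qquad a,b\in\C,
\end{equation}
are nilpotent and have no common null vector. There is also an example of rank two. For $\g$ of type $G_2$ and $\theta\ne1$ we have $\kk=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and $\p=\C[x,y]_3\otimes\C^2$, and the space
\begin{equation}\label{sporadic}
\operatorname{span}(x^3,xy^2)\otimes\C^2
\end{equation}
is nilpotent but not trivial. We prove that these two phenomena account for everything.

\begin{thm}\label{main}
Every nilpotent subspace $V\subseteq\p$ satisfies
\[
\dim V\le d:=\tfrac12\,(\dim\p-\operatorname{rk}\g+\operatorname{rk}\kk).
\]
The nilpotent subspaces of dimension $d$ are exactly the spaces
\[
V=\p_{>0}(\lambda)\oplus V_1\oplus\dots\oplus V_r
\]
of the following kind. Here $\lambda$ is a cocharacter of $K$, possibly trivial, the simple ideals $\lv_1,\dots,\lv_r$ of $\g_0(\lambda)$ not contained in $\kk$ are $\theta$-stable, and for each $i$ either
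\begin{enumerate}[(a)]
\item $(\lv_i,\lv_i\cap\kk)$ has rank one and $V_i$ is a maximal isotropic subspace of $\lv_i\cap\p$, or
\item $\lv_i$ has type $G_2$ and $V_i$ is $K$-conjugate to the space \eqref{sporadic}.
\end{enumerate}
\end{thm}

For the Grassmannians this is a statement about pairs of matrices.

\begin{cor}\label{matrices}
Let $V$ be a linear space of pairs $(X,Y)$ of linear maps $X\colon\C^n\to\C^m$, $Y\colon\C^m\to\C^n$ with $XY$ nilpotent. Then $\dim V\le mn$. Equality holds if and only if there are decompositions $\C^m=\bigoplus E_i$ and $\C^n=\bigoplus F_i$ with $\min(\dim E_i,\dim F_i)\le1$ such that $V$ consists of all block upper triangular pairs whose diagonal blocks $(X_{ii},Y_{ii})$ lie in given maximal isotropic subspaces for the forms $\operatorname{tr}(X_{ii}Y_{ii})$.
\end{cor}

The theorem also shows exactly when Gerstenhaber's rigidity survives.

\begin{cor}\label{rigid}
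Let $\g$ be simple and $\theta\ne1$. All nilpotent subspaces of dimension $d$ are trivial if and only if $(\g,\kk)$ is isomorphic to one of
\[
(\mathfrak{sl}_n,\mathfrak{so}_n),\quad(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n}),\quad(\mathfrak{so}_{n+1},\mathfrak{so}_n),\quad(\mathfrak{so}_5,\mathfrak{so}_3\oplus\mathfrak{so}_2),\quad(E_6,F_4).
\]
\end{cor}

Our method is the one used by Omladi\v c and \v Sivic \cite{OS} to solve the Loewy--Radwan conjecture, which they adapted from \cite{DKK}. The spaces in question form a projective variety, and the Borel fixed point theorem gives the bound. For the equality case one first describes the spaces stable under a torus, and then reaches the general space through its limits under one-parameter subgroups. The bound needs no new idea. The difficulty is in the last step, because nontrivial spaces degenerate to trivial ones, so a space cannot be recovered from a prescribed limit.

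We overcome this by choosing the limit through a convexity argument, in the spirit of Kempf's optimal one-parameter subgroups \cite{Kem}. A space lies in a proper $\theta$-stable parabolic subalgebra precisely when some conjugate has its weight polytope in the boundary of a certain zonotope. From this we deduce that if some space lies in no such subalgebra, then there is one of the same kind stable under a regular torus of $K$. Spaces stable under a regular torus have a very simple basis and can be analysed with roots. Two cases are quoted and not reproved: the adjoint representation and $(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$.

Section \ref{bound} proves the bound, and Section \ref{prelim} collects facts about weights. Section \ref{special} treats the spaces stable under a regular torus. Section \ref{general} reduces the general case to these and completes the proofs.

\section{The dimension bound}\label{bound}

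Fix a maximal torus $T\subseteq K$ with Lie algebra $\mathfrak t$. We use the following standard facts \cite[Chapter X, \S5]{Hel}. The centralizer of $\mathfrak t$ in $\g$ is a Cartan subalgebra $\mathfrak t\oplus\mathfrak a$ with $\mathfrak a\subseteq\p$. Let $\Sk$ and $\Sp$ be the sets of nonzero weights of $T$ in $\kk$ and in $\p$. These weights have multiplicity one in $\kk$ and in $\p$ respectively, so $d=\frac12|\Sp|$. For $\mu\in\Sp$ choose a weight vector $e_\mu\in\p$. The Killing form pairs $e_\mu$ with $e_{-\mu}$, and these two vectors generate a copy of $\mathfrak{sl}_2$ in which $[e_\mu,e_{-\mu}]\in\mathfrak t$ is proportional to the vector dual to $\mu$.

The \emph{support} of $x\in\p$ is the set of weights, possibly including $0$, in which $x$ has a nonzero component. A \emph{half-system} is a set $\Psi$ with $\Sp=\Psi\sqcup(-\Psi)$. We write $V_\Psi$ for the span of the $e_\mu$ with $\mu\in\Psi$.

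The nilpotent subspaces of a given dimension form a closed $K$-stable subset of a Grassmannian. Hence, if $V$ is nilpotent, so is
\[
V^\lambda=\lim_{c\to0}\lambda(c)V.
\]
This limit is spanned by the lowest nonzero $\lambda$-components of the elements of $V$. We also use the Borel fixed point theorem \cite[Theorem 10.4]{Bor}: a connected solvable group acting on a nonempty projective variety has a fixed point.

\begin{lemma}\label{fixed}
A nilpotent subspace has dimension at most $d$, and this bound is attained. A $T$-stable nilpotent subspace of dimension $d$ equals $V_\Psi$ for some half-system $\Psi$.
\end{lemma}

\begin{proof}
By the fixed point theorem we may assume that the subspace is $T$-stable. It meets $\mathfrak a$ trivially, because the elements of $\mathfrak a$ are semisimple. It contains at most one of $e_\mu$ and $e_{-\mu}$, because their sum is semisimple. For generic $\lambda$ in $T$, the space $\p_{>0}(\lambda)$ has dimension $d$.
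\end{proof}

We call a nilpotent subspace of dimension $d$ \emph{extremal}.

\begin{lemma}\label{graded}
Let $V$ be extremal and stable under a subtorus $S\subseteq T$, with weight spaces $V(\chi)\subseteq\p(\chi)$. For $\chi\ne0$, the space $V(-\chi)$ is the annihilator of $V(\chi)$ in $\p(-\chi)$. The dimension of $V(0)$ is the number of pairs $\pm\mu\in\Sp$ that vanish on $S$.
\end{lemma}

\begin{proof}
The space $V$ is isotropic for the Killing form. The closure of its $T$-orbit contains some $V_\Psi$, whose $S$-weight spaces have the same dimensions as those of $V$. Both claims follow by counting dimensions.
\end{proof}

An extremal space is \emph{reducible} if it lies in $\p_{\ge0}(\lambda)$ for a nontrivial cocharacter $\lambda$ of $K$, and \emph{irreducible} otherwise.

\begin{lemma}\label{induction}
For a cocharacter $\lambda$ of $K$, let $\lv_1,\dots,\lv_r$ be the minimal $\theta$-stable semisimple ideals of $\g_0(\lambda)$ not contained in $\kk$. If each $V_i\subseteq\lv_i\cap\p$ is extremal, then $\p_{>0}(\lambda)\oplus V_1\oplus\dots\oplus V_r$ is extremal. Every extremal space has this form with all $V_i$ irreducible.
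\end{lemma}

\begin{proof}
An element of $\p_{\ge0}(\lambda)$ is nilpotent if and only if its component in the centre of $\g_0(\lambda)$ is zero and its components in the $\lv_i$ are nilpotent. Counting weights shows that $d$ is the sum of $\dim\p_{>0}(\lambda)$ and the corresponding numbers for the $\lv_i$. This gives the first claim.

Given an extremal $V$, choose $\lambda$ with $V\subseteq\p_{\ge0}(\lambda)$ and $\dim\g_0(\lambda)$ minimal. Let $V_i$ be the projection of $V$ to $\lv_i$. The displayed sum is nilpotent and contains $V$, so it equals $V$ and each $V_i$ is extremal. If some $V_i$ were reducible by a cocharacter $\lambda'$, then a multiple of $N\lambda+\lambda'$, with $N$ large, would contradict the choice of $\lambda$.
\end{proof}

It remains to find the irreducible extremal spaces.

\section{Preliminaries for the equality case}\label{prelim}

In this section and the next, $\g$ is simple and not of type $G_2$, $\theta\ne1$, and the pair is not $(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$. Then $\Sigma=\Sk\cup\Sp$ is a reduced irreducible root system. We call the elements of $\Sk$ \emph{compact}. There are two possibilities.
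\begin{itemize}
\item If $\theta$ is inner, then $\Sigma$ is the root system of $\g$. Some homomorphism from the root lattice to $\mathbb Z/2$ equals $0$ on $\Sk$ and $1$ on $\Sp$.
\item If $\theta$ is outer, then $\Sigma$ has type $B_n$, $C_n$ or $F_4$. Each short root lies in both $\Sk$ and $\Sp$, and each long root lies in exactly one of them.
\end{itemize}
We give long roots squared length $2$ and short roots squared length $1$. If there is only one length, all roots are long. The inner product of two nonproportional roots lies in $\{0,\pm\frac12\}$ if both are short, and in $\{0,\pm1\}$ otherwise. We need three facts.
\begin{enumerate}[(R1)]
\item Let $\mu,\nu\in\Sp$ and $\alpha\in\Sk$. If $(\mu,\nu)<0$, then $\mu+\nu\in\Sk\cup\{0\}$. If $(\mu,\alpha)<0$, then $\mu+\alpha\in\Sp\cup\{0\}$.
\item If $\mu\in\Sp$ is long, $\sigma\in\Sp$ is short and $(\mu,\sigma)<0$, then $\mu+2\sigma\in\Sp\setminus\Sk$.
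\item If $\sigma,\sigma'\in\Sp$ are orthogonal and $\sigma+\sigma'$ is compact, then $\sigma-\sigma'$ is compact.
\end{enumerate}
The first is $\mathfrak{sl}_2$-theory. The other two follow from parity if $\theta$ is inner. If $\theta$ is outer, they hold because the reflection in a short root preserves both $\Sk$ and $\Sp$.

An \emph{obstruction} is a subset of $\Sp\cup\{0\}$ whose convex hull contains $0$ and in which no two elements differ by a compact root. The next lemma is due to Dadok and Kac \cite[Proposition 1.2]{DK}.

\begin{lemma}\label{obstruction}
If the support of $x\in\p$ is an obstruction, then $x$ is not nilpotent.
\end{lemma}

\begin{proof}
After taking a limit under $T$, we may assume that $0$ lies in the relative interior of the convex hull of the support. Then $Tx$ is closed. Replace $x$ by a vector of minimal length in $Tx$, for a Hermitian product invariant under a maximal compact subgroup of $K$ adapted to $T$. Now $x$ is orthogonal to $[\mathfrak t,x]$. By the assumption on the support, it is also orthogonal to its image under each root vector of $\kk$. So $Kx$ is closed \cite{KN}. But the orbit of a nilpotent element has $0$ in its closure \cite{KR}.
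\end{proof}

Suppose that a subset of $\Sp$ has $0$ in its convex hull, has pairwise nonpositive inner products, and contains no two orthogonal short roots. Then it is an obstruction, since its differences have squared length at least $3$. We use this without comment.

A half-system is \emph{admissible} if it contains no obstruction. When $\theta$ is inner, a \emph{special quadruple} is a set of four pairwise nonproportional short roots in $\Sp$ with sum zero, two of which differ by a compact root. When $\theta$ is outer, no quadruple is called special.

\begin{lemma}\label{short}
Let $\Psi$ be admissible, and let $\mu_1+\dots+\mu_N=0$ with $\mu_i\in\Psi$ and $1\le N\le4$, repetitions being allowed. Then the $\mu_i$ form a special quadruple. Special quadruples exist only if $\g$ has type $F_4$ or the pair is $(\mathfrak{sp}_{2m+2n},\mathfrak{sp}_{2m}\oplus\mathfrak{sp}_{2n})$.
\end{lemma}

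\begin{proof}
We first note that
\begin{equation}\label{rule}
\mu,\sigma\in\Psi,\quad\mu\text{ long},\quad\sigma\text{ short},\quad(\mu,\sigma)<0\quad\Longrightarrow\quad\mu+2\sigma\in\Psi.
\end{equation}
Otherwise, by (R2), $\Psi$ would contain the obstruction $\{\mu,\sigma,-\mu-2\sigma\}$.

Clearly $N\ge3$. Let $N=3$. Three roots of equal length with sum zero form an obstruction. The only other possibility is that, after renumbering, $\mu_1,\mu_2$ are orthogonal and short and $\mu_3$ is long. Then $\mu_2-\mu_1=\mu_3+2\mu_2$ is not compact by (R2), so we again have an obstruction.

Let $N=4$ with $\mu_1=\mu_2$. The equation $|\mu_3+\mu_4|^2=4|\mu_1|^2$ forces $\mu_1$ to be short and $\mu_3,\mu_4$ to be long and orthogonal. Then $(\mu_1,\mu_3)<0$ and $-\mu_4=\mu_3+2\mu_1$, contrary to \eqref{rule}.

So the four roots are pairwise nonproportional. They satisfy $\sum_{j\ne i}(\mu_i,\mu_j)=-|\mu_i|^2$ for each $i$. If they have equal lengths, these equations give a numbering with $(\mu_1,\mu_3)=(\mu_2,\mu_4)=0$ and all other angles $120^\circ$. For long roots this is an obstruction. We now go through the number of short roots.

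\emph{One.} This is impossible, since a sum of long roots has even squared length.

\emph{Two}, say $\mu_3$ and $\mu_4$. From $|\mu_1+\mu_2|=|\mu_3+\mu_4|$ we get $(\mu_1,\mu_2)=-1$ and $(\mu_3,\mu_4)=0$. After renumbering, $(\mu_1,\mu_3)=(\mu_2,\mu_4)=-1$. By \eqref{rule}, $\Psi$ contains the four long roots $\mu_1$, $\mu_2$, $\mu_1+2\mu_3$, $\mu_2+2\mu_4$. Their sum is zero, which we have excluded.

\emph{Three}, with $\mu_1$ long. We may assume $(\mu_1,\mu_2)=(\mu_1,\mu_3)=-1$. By \eqref{rule}, the relation $(\mu_1+2\mu_2)+(\mu_1+2\mu_3)+\mu_4+\mu_4=0$ has its terms in $\Psi$. This has also been excluded.

\emph{Four.} If $\theta$ were outer, the short root $\mu_1+\mu_2=-(\mu_3+\mu_4)$ would lie in $\Sp$ and give a relation of length three in $\Psi$. So $\theta$ is inner. Since the four roots are not an obstruction, they form a special quadruple.

Finally, a special quadruple contains two short roots at $120^\circ$, and two orthogonal short roots whose difference is a compact long root. Hence $\Sigma$ has type $F_4$ or $C_n$. The pair $(\mathfrak{sp}_{2n},\mathfrak{gl}_n)$ has no compact long root, which leaves the pairs stated.
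\end{proof}

The next lemma is close to the description of flag manifolds inside twistor spaces by Burstall and Rawnsley \cite{BR}.

\begin{lemma}\label{halfspace}
An admissible half-system with no special quadruple lies in an open half-space.
\end{lemma}

\begin{proof}
Otherwise there is a relation $\mu_1+\dots+\mu_N=0$ with $\mu_i\in\Psi$. Take $N\ge1$ minimal, so that $N\ge5$ by Lemma \ref{short}. We may assume $(\mu_1,\mu_2)<0$, so $\alpha=\mu_1+\mu_2$ is compact. We may then assume $(\alpha,\mu_3)<0$, so $\tau=\alpha+\mu_3\in\Sp\cup\{0\}$. Lemma \ref{short} excludes $\tau=0$ and $-\tau\in\Psi$. Thus $\tau\in\Psi$, and $\tau+\mu_4+\dots+\mu_N=0$ is a shorter relation.
\end{proof}

\section{Spaces stable under a regular torus}\label{special}

A subtorus $S\subseteq T$ is \emph{regular} if no compact root vanishes on it, that is, if its centralizer in $K$ is $T$. Throughout this section $V$ is an extremal space stable under a regular subtorus $S$. Our goal is the following.

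\begin{prop}\label{regular}
Either $V$ is reducible or $(\g,\kk)$ has rank one.
\end{prop}

We first show that $V$ is built from weight vectors and copies of \eqref{example}.

\begin{lemma}\label{basis}
There is a partition $\Sp=\Psi^\circ\sqcup(-\Psi^\circ)\sqcup B_1\sqcup\dots\sqcup B_s$, with $B_i=\{\pm\mu_i,\pm\nu_i\}$, that has the following properties.
\begin{enumerate}[(a)]
\item The roots $\mu_i$ and $\nu_i$ have equal length and form an angle of $60^\circ$. Their difference $\alpha_i=\mu_i-\nu_i$ lies in $\Sk\setminus\Sp$, and their sum $\gamma_i=\mu_i+\nu_i$ vanishes on $S$.
\item The space $V$ has a basis consisting of the $e_\sigma$ with $\sigma\in\Psi^\circ$ and, for each $i$, two vectors with supports $\{\mu_i,-\nu_i\}$ and $\{\nu_i,-\mu_i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ is regular, no two $T$-weights of a space $\p(\chi)$ differ by a compact root. By Lemma \ref{obstruction}, the support of a generic element of $V(0)$ does not have $0$ in its convex hull. By Lemma \ref{graded}, $V(0)$ is therefore spanned by weight vectors, one for each pair $\pm\mu$ that vanishes on $S$.

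Let $\chi\ne0$. By (R1), the weights of $\p(\chi)$ have pairwise nonpositive inner products. They lie in an open half-space, so they are linearly independent. Let $v\in V(\chi)$ be a nonzero vector of minimal support, and suppose that its support contains two weights $\mu\ne\mu'$. We claim that $\mu$ and $\mu'$ have equal length, form an angle of $120^\circ$, and satisfy $\mu+\mu'\in\Sk\setminus\Sp$.

Choose $\lambda$ in $T$ generic subject to these conditions: $\lambda(\mu)=\lambda(\mu')$, and $\lambda$ is larger on the rest of the support of $v$ and smaller on the other weights of $\p(\chi)$. Then $V^\lambda$ is stable under the identity component $T'$ of $\ker(\mu-\mu')$. The weight spaces of $T'$ correspond to the lines parallel to $\mu-\mu'$, and the line through $\mu$ and $\mu'$ contains no other weight of $\p$. The space $V^\lambda$ contains a vector $v'$ with support $\{\mu,\mu'\}$. It does not contain $e_\mu$, by the minimality of the support of $v$. By Lemma \ref{graded}, it contains a vector $w'$ with support $\{-\mu,-\mu'\}$.

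Lemma \ref{obstruction}, applied to $v'+w'$, shows that $\mu+\mu'$ is compact. As $\mu-\mu'$ is not compact, (R3) gives $(\mu,\mu')<0$. Suppose that the claim fails. If the lengths are equal, put $\sigma=\mu+\mu'$. If they differ, with $\mu$ long, put $\sigma=\mu+2\mu'$. In both cases $\sigma\in\Sp$. The roots in the plane of $\mu$ and $\mu'$ form a system of type $A_2$ or $B_2$, and $\sigma$ is the only one on its line parallel to $\mu-\mu'$. So $V^\lambda$ contains $e_{-\sigma}$ or $e_\sigma$, by Lemma \ref{graded}. The supports of $v'+e_{-\sigma}$ and $w'+e_\sigma$ are both obstructions. This contradiction proves the claim.

Three vectors of equal length at mutual angles of $120^\circ$ are linearly dependent. Hence minimal supports in $V(\chi)$ have at most two elements. Distinct minimal supports are disjoint, since $\{\mu,\mu'\}$ and $\{\mu,\mu''\}$ would produce a third one, $\{\mu',\mu''\}$. So $V(\chi)$ has a basis of vectors with disjoint supports of size at most two. Lemma \ref{graded} determines $V(-\chi)$, and we take $(\mu_i,\nu_i)=(\mu,-\mu')$.
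\end{proof}

We call the $B_i$ \emph{blocks} and put $\Omega=\Psi^\circ\cup B_1\cup\dots\cup B_s$. If a nonzero rational linear form is nonnegative on $\Omega$, then $V$ is reducible. For $\sigma\in B_i$, let $\sigma^*$ be the element of $B_i$ at $60^\circ$ to $\sigma$, and put $\gamma(\sigma)=\sigma+\sigma^*=\pm\gamma_i$.

The $\gamma_i$ are pairwise nonproportional. Indeed, $|\gamma_i|^2=3|\mu_i|^2$ and $\sqrt2$ is irrational, so proportionality would give $\gamma_j=\pm\gamma_i$ and $|\mu_j|=|\mu_i|$. But $(\mu_j,\gamma_j)=\frac32|\mu_j|^2$, while $|(\mu_j,\gamma_i)|\le|\mu_j|^2$.

\begin{lemma}\label{realize}
\begin{enumerate}[(a)]
\item Let $\Gamma\subseteq\Omega$ contain no two opposite weights. If the vectors $\gamma_i$ of the blocks meeting $\Gamma$ are linearly independent, then $\Gamma$ is not an obstruction.
\item Let $\lambda$ vanish on $\gamma_i$ and on no other $\gamma_j$. Then every half-system is admissible that consists of $\Psi^\circ$, two weights of $B_i$, and the weights $\sigma$ of the other blocks with $\lambda(\gamma(\sigma))<0$.
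\end{enumerate}
\end{lemma}

\begin{proof}
Consider the basis vector with support $\{\sigma,-\sigma^*\}$. Its lowest $\lambda$-component is a multiple of $e_\sigma$ if $\lambda(\gamma(\sigma))<0$, and is the whole vector if $\lambda(\gamma(\sigma))=0$. So $\Gamma$ is the support of an element of $V^\lambda$, provided that $\lambda(\gamma(\sigma))=0$ whenever $\sigma,-\sigma^*\in\Gamma$, and $\lambda(\gamma(\sigma))<0$ for all other $\sigma\in\Gamma\setminus\Psi^\circ$. In (a) such a $\lambda$ exists by independence. In (b), for any subset $\Gamma$ of the half-system, either the given $\lambda$ or a small perturbation of it will do. Now apply Lemma \ref{obstruction}.
\end{proof}

\begin{lemma}\label{twin}
Let $i\ne j$, and let $\sigma\in B_j$ satisfy $(\sigma,\alpha_i)<0$. Then
\[
\{\sigma,\ \mu_i,\ -\nu_i,\ -\sigma-\alpha_i\}
\]
is a special quadruple, and either it or its negative lies in $\Omega$.
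\end{lemma}

\begin{proof}
Write $\alpha=\alpha_i$ and $\tau=\sigma+\alpha$. Then $\tau\in\Sp$ by (R1). Also $\tau\notin B_i$, because the only elements of $\Sp$ in the plane of $B_i$ are those of $B_i$. The four weights have sum zero. By Lemma \ref{short}, it suffices to place them, or their negatives, in a half-system as in Lemma \ref{realize}(b).

If $\tau\in\pm\Psi^\circ$, we do this by choosing the sign of $\lambda(\gamma(\sigma))$. If $\tau$ lies in a block, we need $\lambda(\gamma(\sigma))<0<\lambda(\gamma(\tau))$. This can be arranged unless
\begin{equation}\label{bad}
\gamma(\tau)\in\mathbb R\gamma_i+\mathbb R_{>0}\,\gamma(\sigma).
\end{equation}

Suppose first that $|\sigma|\le|\alpha|$ and that \eqref{bad} holds. Then $\langle\sigma,\alpha^\vee\rangle=-1$ and $\langle\tau,\alpha^\vee\rangle=1$, while $\sigma^*$ and $\tau^*$ pair with $\alpha^\vee$ in $\{0,\pm1\}$. So $(\gamma(\sigma),\alpha)\le0\le(\gamma(\tau),\alpha)$. Since $(\gamma_i,\alpha)=0$, condition \eqref{bad} makes both numbers zero. The root $\sigma^*-\sigma$ then pairs with $\alpha^\vee$ to $2$ and is not longer than $\alpha$, so it equals $\alpha$. It follows that
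\[
\sigma+\mu_i=\tfrac12(\gamma(\sigma)+\gamma_i)\quad\text{and}\quad\sigma-\nu_i=\tfrac12(\gamma(\sigma)-\gamma_i)
\]
vanish on $S$. But $(\sigma,\alpha)<0$ gives $(\sigma,\mu_i)<0$ or $(\sigma,\nu_i)>0$, so one of them is compact by (R1). This contradicts regularity. The lemma thus holds when $|\sigma|\le|\alpha|$. In particular, since special quadruples consist of short roots, a long root $\alpha_k$ is orthogonal to every block other than $B_k$.

Now let $\sigma$ be long and $\alpha$ short, so that $\tau$ is short. The long root $\alpha_j$ is orthogonal to $B_i$, and so $(\tau,\alpha_j)=(\sigma,\alpha_j)\ne0$. As $\tau\notin B_j$, it lies in no block, and the earlier case $\tau\in\pm\Psi^\circ$ applies.
\end{proof}

\begin{lemma}\label{independent}
If $\alpha_i$ is orthogonal to $B_j$ for all $i\ne j$, then every half-system contained in $\Omega$ is admissible.
\end{lemma}

\begin{proof}
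For $i\ne j$ we have $(\gamma_i,\gamma_j)=(2\mu_i-\alpha_i,2\mu_j-\alpha_j)=4(\mu_i,\mu_j)$. So the matrix with entries $(\gamma_i,\gamma_j)/|\mu_i|^2$ has $3$ on the diagonal and even integers elsewhere. Its determinant is odd, and hence the $\gamma_i$ are independent. Apply Lemma \ref{realize}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
By Lemma \ref{short} there are three cases.

\smallskip
\emph{Case 1: $\Omega$ contains no special quadruple.} By Lemmas \ref{twin}, \ref{independent} and \ref{halfspace}, every half-system in $\Omega$ lies in an open half-space. In these half-systems the signs of $\mu_1,\nu_1,\dots,\mu_s,\nu_s$ are arbitrary. Therefore these $2s$ weights are linearly independent, and no nontrivial nonnegative combination of $\Psi^\circ$ lies in their span. So some rational linear form vanishes on the blocks and is positive on $\Psi^\circ$. If $\Psi^\circ\ne\emptyset$, then $V$ is reducible.

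Suppose that $\Psi^\circ=\emptyset$. Then $\Sp$ consists of linearly independent vectors and their negatives. Moreover $\theta$ is inner, since for outer $\theta$ the condition $\alpha_i\notin\Sp$ keeps the short roots out of the blocks. If $\sigma,\sigma'\in\Sp$ and $\sigma-\sigma'$ is compact, then $\sigma-\sigma'$ is orthogonal to every weight in $\Sp\setminus\{\pm\sigma,\pm\sigma'\}$, by (R1) and independence. Consequently non-orthogonality is an equivalence relation on $\Sp$.

If $\sigma$ and $\sigma'$ lie in different classes, then $(\sigma^*,\sigma\pm\sigma')\ne0$, so $\sigma\pm\sigma'$ are not roots. The weight vectors of different classes therefore commute. Since $\p$ generates the simple algebra $\g$, there is only one class.

Fix $\mu\in\Sp$ and put $x=e_\mu+e_{-\mu}$. For $\sigma\in\Sp\setminus\{\pm\mu\}$, choose $\mu'=\pm\mu$ with $(\sigma,\mu')>0$. Then $\sigma-\mu'$ is compact and $\sigma-2\mu'\notin\Sp$, so $e_\sigma\in[\kk,x]$. Also $e_\mu-e_{-\mu}\in[\mathfrak t,x]$. Thus $Kx$ has codimension at most one in $\p$. The rank of the pair is the least codimension of an orbit \cite{KR}, so it equals one.

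\smallskip
\emph{Case 2: $\Omega$ contains a special quadruple $Q$, and $\g$ has type $F_4$.} The pair $(F_4,\mathfrak{so}_9)$ has rank one, so let $\kk=\mathfrak{sl}_2\oplus\mathfrak{sp}_6$. In an orthogonal basis $\delta,\varepsilon_1,\varepsilon_2,\varepsilon_3$ of vectors of equal length,
\[
\Sk=\{\pm2\delta,\ \pm2\varepsilon_a,\ \pm\varepsilon_a\pm\varepsilon_b\},\qquad
\Sp=\{\pm\delta\pm\varepsilon_a,\ \pm\delta\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\}.
\]

We first show that every half-system in $\Omega$ is admissible. If all blocks are long, this follows from Lemmas \ref{twin} and \ref{independent}. Otherwise we may assume that some block $B_j$ has $\mu_j=\delta+\varepsilon_1$ and $\nu_j=\delta+\varepsilon_2$. If a block $B_i$ were long, Lemma \ref{twin} would give $\alpha_i\perp B_j$ and $\alpha_j\perp B_i$. Then $\alpha_i=\pm2\varepsilon_3$, and $\gamma_i,\gamma_j$ would span the plane orthogonal to $\alpha_i$ and $\alpha_j$. That plane contains the compact root $2\delta$, contrary to regularity. So all blocks are short, and there are at most three of them. Up to sign, their vectors $\gamma_i$ are distinct points $2\delta\pm\varepsilon_a\pm\varepsilon_b$ of a sphere in an affine hyperplane missing $0$. They are therefore independent, and Lemma \ref{realize}(a) applies.

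After renumbering, $Q=\{\delta\pm\varepsilon_1,\,-\delta\pm\varepsilon_2\}$. Let $\Psi$ be any half-system with $Q\subseteq\Psi\subseteq\Omega$. Each root $\alpha=\pm\varepsilon_1\pm\varepsilon_2$ is a sum of two elements of $Q$. So by Lemma \ref{short}, if $\sigma\in\Psi$, $\sigma+\alpha\in\Sp$, and one of these two weights is long, then $\sigma+\alpha\in\Psi$. Hence, for each choice of signs $a,b$, the five weights
\[
a\delta+b\varepsilon_3,\qquad a\delta+b\varepsilon_3\pm\varepsilon_1\pm\varepsilon_2
\]
lie all in $\Psi$ or all in $-\Psi$. The two families with $a=1$ cannot both lie in $\Psi$, and neither can the two with $a=-1$, because of the relations
\begin{align*}
(\delta+\varepsilon_2+\varepsilon_1+\varepsilon_3)+(\delta+\varepsilon_2-\varepsilon_1-\varepsilon_3)+2(-\delta-\varepsilon_2)&=0,\\
(-\delta+\varepsilon_1+\varepsilon_2+\varepsilon_3)+(-\delta+\varepsilon_1-\varepsilon_2-\varepsilon_3)+2(\delta-\varepsilon_1)&=0.
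\end{align*}
So, for some sign $b$, the set $\Psi$ contains all ten weights whose $\varepsilon_3$-coefficient is $b$. None of the ten lies in a block, since changing its sign would give a half-system without this property. Thus $b$ times the $\varepsilon_3$-coefficient is nonnegative on $\Omega$, and $V$ is reducible.

\smallskip
\emph{Case 3: $\Omega$ contains a special quadruple $Q$, and $\kk=\mathfrak{sp}_{2m}\oplus\mathfrak{sp}_{2n}$.} The rank is $\min(m,n)$, so let $m,n\ge2$. There is an orthogonal basis $X\sqcup Y$, with $|X|=m$ and $|Y|=n$, such that
\[
\Sp=\{\pm x\pm y:\ x\in X,\ y\in Y\}.
\]
We regard $X\sqcup Y$ as a complete bipartite graph, each edge of which carries four weights. A \emph{cycle relation} is a set of four weights with sum zero, one on each edge of a $4$-cycle. It is an obstruction. A special quadruple involves only three vertices.

A block occupies two adjacent edges. Call their common vertex its centre, and the other two vertices its leaves. By Lemma \ref{twin}, an edge from a leaf to a vertex other than the centre carries no weight of any block. So there is no path of three edges each carrying a weight of a block, since one end of the middle edge would be a leaf. A cycle relation therefore meets at most two blocks. By Lemma \ref{realize}(a), $\Omega$ contains no cycle relation.

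Exchanging $X$ and $Y$ if necessary, write $Q=\{b\pm a,\,-b\pm a'\}$ with $b\in Y$ and distinct $a,a'\in X$. Put
\[
A_+=\{x\in X:\ b\pm x\in\Omega\},\qquad A_-=\{x\in X:\ -b\pm x\in\Omega\},
\]
where both signs are required, and let $A=A_+\cup A_-$. Recall that $\Omega$ contains at least one of any two opposite weights. So for each $x\in X\setminus A$ there is $u_x\in\{\pm x\}$ such that the weights of $\Omega$ on the edge $xb$ are exactly $u_x\pm b$.

Let $y\in Y\setminus\{b\}$, and take distinct $x\in A_+$ and $x'\in A_-$. The set $\Omega$ cannot contain weights $u+v$ and $-u+v'$ with $u=\pm y$, $v=\pm x$ and $v'=\pm x'$, because $b-v$ and $-b-v'$ would complete a cycle relation. Hence $y$ occurs with one and the same sign in all weights of $\Omega$ on the edges $xy$ and $x'y$. Since $a\in A_+$ and $a'\in A_-$, there is $u_y\in\{\pm y\}$ such that, for every $x\in A$, the weights of $\Omega$ on $xy$ are exactly $u_y\pm x$.

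Finally, if $x\in X\setminus A$ and $y\in Y\setminus\{b\}$, then $-u_x-u_y\notin\Omega$. Otherwise $u_y-a$, $a+b$ and $u_x-b$ would complete a cycle relation. So the linear form that vanishes on $A\cup\{b\}$ and equals $1$ on all $u_x$ and $u_y$ is nonnegative on $\Omega$. It is nonzero because $|Y|\ge2$, and $V$ is reducible.
\end{proof}

\section{The general extremal space}\label{general}

Let $\g$ be any simple Lie algebra and $\theta\ne1$. For an extremal space $V$, let $\omega_V\in\bigwedge^d\p$ be a Pl\"ucker vector, and let $P(V)$ be the convex hull of the $T$-weights that occur in $\omega_V$. For $\lambda$ in $T$, the lowest $\lambda$-component of $\omega_V$ is a Pl\"ucker vector of $V^\lambda$. So $P(V^\lambda)$ is the face of $P(V)$ on which $\lambda$ is minimal. By Lemma \ref{fixed}, each vertex of $P(V)$ is the sum of a half-system. Therefore $P(V)$ lies in the zonotope
\[
\Z=\sum_{\{\pm\mu\}\subseteq\Sp}[-\mu,\mu].
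\]
Since $\p$ generates $\g$, this zonotope has nonempty interior.

\begin{lemma}\label{boundary}
Let $V$ be extremal.
\begin{enumerate}[(a)]
\item We have $P(V)\subseteq\partial\Z$ if and only if $V\subseteq\p_{\ge0}(\lambda)$ for a nontrivial cocharacter $\lambda$ of $T$.
\item If $V$ is reducible and stable under a subtorus $S\subseteq T$, then $P(lV)\subseteq\partial\Z$ for some $l$ in the centralizer of $S$ in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The maximum of $\lambda$ on $\Z$ is $\sum_{j>0}j\dim\p_j(\lambda)$. By Lemma \ref{graded}, the minimum of $\lambda$ on $P(V)$ is
\[
\sum_{j>0}j\bigl(\dim\p_j(\lambda)-2\dim(V^\lambda\cap\p_{-j}(\lambda))\bigr).
\]
The two numbers agree exactly when $V^\lambda$, or equivalently $V$, lies in $\p_{\ge0}(\lambda)$. It remains to note that a convex subset of $\partial\Z$ lies in a facet.

(b) Let $V\subseteq\p_{\ge0}(\eta)$ with $\eta$ nontrivial, and let $R\subseteq K$ be the parabolic subgroup defined by $\eta$. The cosets $kR$ with $V\subseteq k\,\p_{\ge0}(\eta)$ form a nonempty closed $S$-stable subset of $K/R$. By the Borel fixed point theorem, we may replace $\eta$ by a conjugate so that $S\subseteq R$. After a further conjugation in $R$, the cocharacter $\eta$ takes values in a maximal torus containing $S$. That torus is conjugate to $T$ in the centralizer of $S$, and (a) applies.
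\end{proof}

\begin{prop}\label{reduction}
If there is an irreducible extremal space, then there is one that is stable under a regular subtorus of $T$.
\end{prop}

\begin{proof}
Choose an irreducible extremal space $V$ and a torus $S\subseteq K$ that stabilizes it, with $\dim S$ as large as possible. We may assume $S\subseteq T$. Let $H$ be the centralizer of $S$ in $K$, a connected reductive group. We show that $H=T$.

The polytopes $P(hV)$, for $h\in H$, are finite in number. They lie in one affine subspace $\mathcal A$, obtained by prescribing the restriction of a weight to $S$. By Lemma \ref{boundary}(a), each of them meets the interior of $\Z$. We claim that
\begin{equation}\label{full}
P(hV)=\Z\cap\mathcal A\qquad\text{for all }h\in H.
\end{equation}

Suppose not. Then some rational point $o\in\mathcal A$, interior to $\Z$, lies outside one of these polytopes. For $0\le t\le1$, let $\Z_t$ be the image of $\Z\cap\mathcal A$ under the homothety with centre $o$ and ratio $t$. Let $t(h)$ be the least $t$ for which $\Z_t$ meets $P(hV)$. Then $t(h)<1$ for all $h$. Choose $h$ with $t=t(h)$ maximal, so that $t>0$.

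The rational polytopes $\Z_t$ and $P(hV)$ meet, but $P(hV)$ misses the interior of $\Z_t$ in $\mathcal A$. So there are a cocharacter $\lambda$ of $T$, nonconstant on $\mathcal A$, and a number $c$ with
\[
\max_{\Z_t}\lambda=c=\min_{P(hV)}\lambda.
\]
The space $(hV)^\lambda$ is stable under the torus $S\cdot\lambda(\C^*)$, which is larger than $S$. It is therefore reducible. By Lemma \ref{boundary}(b), some $l\in H$ commuting with $\lambda$ satisfies $P(l(hV)^\lambda)\subseteq\partial\Z$.

Now $l(hV)^\lambda=(lhV)^\lambda$. Hence the minimum of $\lambda$ on $P(lhV)$ is still $c$, and it is attained only on $\partial\Z$. But $\Z_t$ lies in the interior of $\Z$, and $\lambda\le c$ on it. So $P(lhV)$ misses $\Z_t$, which means $t(lh)>t$. This contradiction proves \eqref{full}.

Let $z$ be a vertex of $\Z\cap\mathcal A$. By \eqref{full}, for every $h\in H$ the component of weight $z$ of $h\omega_V$ is nonzero. It is a Pl\"ucker vector of a $T$-stable limit of $hV$, and hence of one of the finitely many spaces $V_\Psi$. As $H$ is connected, $\Psi$ does not depend on $h$. So this component equals $f(h)\,\omega_{V_\Psi}$, where $f$ is a regular function on $H$ without zeros and $f(uh)=z(u)f(h)$ for $u\in T$.

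Suppose that $H$ has a root $\alpha$. The pullback of $f$ to the corresponding $\mathrm{SL}_2$ has no zeros and is therefore constant. Hence $(z,\alpha)=0$ for every vertex $z$. But $\alpha$ vanishes on $S$, so it is parallel to $\mathcal A$, and $\Z\cap\mathcal A$ has nonempty interior in $\mathcal A$. This is impossible, so $H=T$.
\end{proof}

We treat $G_2$ by a direct argument.

\begin{lemma}\label{G2}
In type $G_2$, the irreducible extremal spaces are the conjugates of \eqref{sporadic}.
\end{lemma}

\begin{proof}
Here $d=4$. We write the weights of $\p=\C[x,y]_3\otimes\C^2$ as $(\pm3,\pm1)$ and $(\pm1,\pm1)$. A generic element of \eqref{sporadic} is $x^3\otimes u+xy^2\otimes v$ with $u,v$ independent. It is conjugate to an element with support $\{(3,1),(-1,-1)\}$, and so it is nilpotent. The space is $T$-stable, and its weights $(3,\pm1)$, $(-1,\pm1)$ lie in no closed half-plane. By Lemma \ref{boundary}, it is irreducible.

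Now let $V$ be extremal, and regard its elements as pairs $(f,g)$ of binary cubics. The resultant is a $K$-invariant, so it vanishes on $V$. View $f$ and $g$ as elements of $\C[V][x,y]$ that are linear on $V$. Their greatest common divisor $h$ is bihomogeneous and has positive degree in $x,y$.

If $h$ has degree one on $V$, then $f/h$ and $g/h$ are fixed binary forms. So $V$ embeds in the space of binary forms of the same degree as $h$. That degree must be three, and then $V=\C[x,y]_3\otimes v$ is reducible.

Otherwise all the cubics have a fixed common root, and we may assume $V\subseteq x\,\C[x,y]_2\otimes\C^2$. The Killing form on this six-dimensional space has radical $x^3\otimes\C^2$, with nondegenerate quotient $U\otimes\C^2$, where $U=\operatorname{span}(x^2y,xy^2)$. So $V$ contains the radical, and its image is an isotropic plane. Such a plane is $U\otimes v$ or $q\otimes\C^2$ with $q\in U$. In the first case, and in the second if $q$ is a multiple of $x^2y$, the space $V$ is reducible. In the remaining case a substitution $y\mapsto y+cx$ takes $V$ to \eqref{sporadic}.
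\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound is Lemma \ref{fixed}. For a pair of rank one, the invariants on $\p$ are generated by the Killing form \cite{KR}, and $\dim\mathfrak a\le1$. Its extremal spaces are thus the maximal isotropic subspaces. By Lemmas \ref{induction} and \ref{G2}, all the spaces listed in the theorem are extremal.

For the converse, by Lemma \ref{induction} it suffices to consider an irreducible extremal space $V$ for a pair with $\p\ne0$ and no proper nonzero $\theta$-stable ideal. If $\g$ is not simple, then $\p$ is the adjoint representation of the simple algebra $\kk$. By \cite{DKK}, $V$ is then the nilradical of a Borel subalgebra, which is reducible. So $\g$ is simple.

For $(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$ we have $d=n(n+1)$. By \cite{KBO}, a space of nilpotent complex symmetric matrices of the largest dimension is triangularizable, so $V$ has a common null vector. This vector is isotropic, since otherwise $V$ would consist of symmetric operators on a space of dimension $2n$ and would have dimension at most $n^2$. So $V$ preserves an isotropic line and its orthogonal complement, and is reducible.

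Type $G_2$ is settled by Lemma \ref{G2}. In all other cases, Propositions \ref{reduction} and \ref{regular} show that the pair has rank one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{matrices}]
The product $XY$ is nilpotent exactly when $\left(\begin{smallmatrix}0&X\\Y&0\end{smallmatrix}\right)$ is. Apply Theorem \ref{main} to $\mathfrak{sl}_{m+n}$ with $\kk=\mathfrak s(\mathfrak{gl}_m\oplus\mathfrak{gl}_n)$, taking for $E_i$ and $F_i$ the eigenspaces of $\lambda$. The pair attached to $E_i\oplus F_i$ has rank $\min(\dim E_i,\dim F_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Type $G_2$ is covered by Lemma \ref{G2}, so we exclude it. Call a subsystem of type $A_2$ in $\Sk\cup\Sp$ \emph{mixed} if it meets $\Sp$ and none of its roots lies in $\Sk\cap\Sp$. A mixed subsystem gives a cocharacter $\lambda$ for which the derived algebra of $\g_0(\lambda)$ carries the pair $(\mathfrak{sl}_3,\mathfrak{gl}_2)$. The extremal space induced from \eqref{example} is then not trivial, by Engel's theorem.

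The pairs of rank one are $(\mathfrak{so}_{n+1},\mathfrak{so}_n)$ and those attached to the complex, quaternionic and octonionic projective spaces of dimension at least two. For the former, every maximal isotropic subspace is trivial. Each of the latter has a mixed subsystem. So if there is no mixed subsystem, Theorem \ref{main} shows that all extremal spaces are trivial.

It remains to decide when a mixed subsystem exists. Let $\theta$ be inner. One exists in the simply laced types of rank at least two and in $F_4$, where every root lies in an $A_2$. One exists in $C_n$ for $n\ge3$, since some short root is noncompact. In $B_n$ with $n\ge3$, one exists exactly when some long root is noncompact. None exists in $A_1$ or $B_2$. If $\theta$ is outer, a mixed subsystem must consist of roots of the greatest length. None exists for $\g=\mathfrak{sl}_n$, and for the other algebras one exists exactly when some long root is noncompact. The pairs left over are those listed.
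\end{proof}

\begin{thebibliography}{99}

\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BR} F. E. Burstall, J. H. Rawnsley, \emph{Twistor theory for Riemannian symmetric spaces}, Lecture Notes in Math. 1424, Springer, 1990.

\bibitem{DK} J. Dadok, V. Kac, Polar representations, J. Algebra 92 (1985), 504--524.

\bibitem{Dra} J. Draisma, On a theorem of Gerstenhaber, abstract of a talk at the Combinatorial Theory Seminar, TU Eindhoven, \texttt{www.win.tue.nl/seminar/abstracts/draisma05.html}.

\bibitem{DKK} J. Draisma, H. Kraft, J. Kuttler, Nilpotent subspaces of maximal dimension in semisimple Lie algebras, Compos. Math. 142 (2006), 464--476.

\bibitem{Ger} M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices I, Amer. J. Math. 80 (1958), 614--622.

\bibitem{Hel} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

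\bibitem{Kem} G. Kempf, Instability in invariant theory, Ann. of Math. 108 (1978), 299--316.

\bibitem{KN} G. Kempf, L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{KBO} D. Kokol Bukov\v sek, M. Omladi\v c, Linear spaces of symmetric nilpotent matrices, Linear Algebra Appl. 530 (2017), 384--404.

\bibitem{KR} B. Kostant, S. Rallis, Orbits and representations associated with symmetric spaces, Amer. J. Math. 93 (1971), 753--809.

\bibitem{MR} R. Meshulam, N. Radwan, On linear subspaces of nilpotent elements in a Lie algebra, Linear Algebra Appl. 279 (1998), 195--199.

\bibitem{OS} M. Omladi\v c, K. \v Sivic, The solution of the Loewy--Radwan conjecture, arXiv preprint, 2022.

\bibitem{PY} D. Panyushev, O. Yakimova, Nilpotent subspaces and nilpotent orbits, arXiv:1601.03264.

\bibitem{dSP1} C. de Seguins Pazzis, The structured Gerstenhaber problem (I), Linear Algebra Appl. 567 (2019), 263--298.

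\bibitem{dSP2} C. de Seguins Pazzis, The structured Gerstenhaber problem (II), arXiv:1806.11355.

\end{thebibliography}

\end{document}
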